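\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\p{\partial}
\def\ii{\sqrt{-1}}
\def\Sol{{\rm Sol}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}

\begin{document}
\title[Stokes matrices without mirror symmetry]
{Stokes Matrices for Orbifold Projective Lines without Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
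We give a short proof of the theorem of Iwaki and Takahashi that every Stokes matrix
of the quantum cohomology of an orbifold projective line of positive Euler
characteristic is the Euler matrix of a full exceptional collection. The proof needs
neither mirror symmetry nor a formula for the flat sections. It rests on one
Gromov--Witten invariant of positive degree and on a comparison of the actions of the
Picard group and the braid group.
\end{abstract}
\maketitle

\section{Introduction}

The genus zero Gromov--Witten invariants of a projective manifold or orbifold $X$ make
its cohomology into a Frobenius manifold \cite{agv,cr,d:1}. The first structure
connection attaches to each point of this manifold a linear differential equation on
$\PP^1$ with one irregular singularity. When the canonical coordinates of the point are
distinct, the singularity is described by a unipotent triangular matrix, the Stokes
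matrix. Matrices of the same shape arise from the derived category of $X$.

\begin{defn}
A sequence $(\E_1,\dots,\E_\mu)$ in $D^b{\rm coh}(X)$ is an {\it exceptional
collection} if $\Ext^\bullet(\E_k,\E_k)=\CC$ for all $k$ and
$\Ext^\bullet(\E_k,\E_l)=0$ for $k>l$. It is {\it full} if it generates
$D^b{\rm coh}(X)$ as a triangulated category. Its {\it Euler matrix} has the entries
\[
\chi(\E_k,\E_l):=\sum_{p\in\ZZ}(-1)^p\dim\Ext^p(\E_k,\E_l).
\]
\end{defn}

\begin{conj}[Dubrovin \cite{d:3}, the part on Stokes matrices]
If the quantum cohomology of $X$ is semi-simple, then each of its Stokes matrices is the
Euler matrix of a full exceptional collection in $D^b{\rm coh}(X)$.
\end{conj}

Known cases include projective spaces \cite{guz}, Grassmannians \cite{ggi,u} and
del Pezzo surfaces \cite{hkls}. Let $\PP^1_A$ be the orbifold projective line with
isotropy orders $A=(a_1,a_2,a_3)$, and put $\chi_A:=1/a_1+1/a_2+1/a_3-1$. The purpose
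of this paper is to give a simple proof of the following result.

\begin{thm}[Iwaki--Takahashi \cite{it}]\label{thm:intro}
Suppose that $\chi_A>0$. Take any point of the Gromov--Witten Frobenius manifold
$M_{\PP^1_A}$ with pairwise distinct canonical coordinates, and any admissible line.
Then the Stokes matrix is the Euler matrix of a full exceptional collection in
$D^b{\rm coh}(\PP^1_A)$.
\end{thm}

The proof in \cite{it} passes through the polynomial
$x_1^{a_1}+x_2^{a_2}+x_3^{a_3}-x_1x_2x_3$. It uses a primitive form and the mirror
isomorphism of Frobenius manifolds \cite{ist:1,ist:2,r}, homological mirror symmetry
(see \cite{t}), and Picard--Lefschetz theory. Milanov--Shen--Tseng \cite{mst} later
matched the Milnor lattice of this polynomial with the $K$-group of $\PP^1_A$, again
using the mirror isomorphism.

Our proof uses none of these results and treats all $A$ at once. At suitable points near
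the large radius limit, the canonical coordinates lie close to concentric circles: two
near a small circle, and $a_i-1$ near a circle belonging to the $i$-th orbifold point.
The Picard group acts on the Frobenius structure, and each of its standard generators
turns one circle by one step. Comparing this action with the resulting mutations, we find
that one flat section $v$ generates a whole basis, just as $\O$ generates an exceptional
collection by twists and cokernels. The vanishing of the entries below the diagonal then
forces the two Gram matrices to agree. We quote only the axioms of orbifold
Gromov--Witten theory, the general theory of Stokes matrices and mutations, and the basic
facts on sheaves in \cite{gl}.

Several of the ideas have earlier sources. Stokes data were determined from a cyclic
symmetry and the monodromy by Cecotti--Vafa \cite{cv}, Zaslow \cite{z} and
Cruz Morales--van der Put \cite{cp}, notably for projective spaces. The action of the
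Picard group is Iritani's Galois action \cite{i}. The closest method we know is that of
Hu--Ke--Li--Su \cite{hkls}, who combine this action with mutations near a boundary of the
K\"ahler moduli of a del Pezzo surface; see also Milanov--Xia \cite{mx} for blow-ups. In
\cite{hkls} the first flat section is identified by means of Gamma conjecture I, whereas
here $v$ never has to be identified. The Gromov--Witten data that we use are essentially
the initial conditions of \cite{ist:1}, but we do not need the reconstruction theorem
proved there. Generic semi-simplicity, which we recover on the way, is known \cite{ke,r}.

\section{Preliminary}\label{sec:prelim}

This section recalls standard material from \cite[Lectures 3 and 4]{d:2}; see also
\cite[Sections 2 and 4]{ggi}.

\subsection{Flat sections of the first structure connection}
Let $H$ be a complex vector space of dimension $\mu$, equipped with a Frobenius structure
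$(\eta,\circ,e,E)$ of conformal dimension one whose flat coordinates are the linear ones.
Put $\U(\alpha):=E\circ\alpha$ and $\V(\alpha):=\p_\alpha E-\alpha/2$. With respect to
$\eta$, the operator $\U$ is symmetric and $\V$ is skew-symmetric. The flat sections of
the first structure connection are the $H$-valued solutions $y(t,u)$ of
\begin{equation}\label{eq:qde}
u\,\p_\alpha y=\alpha\circ y\quad(\alpha\in H),\qquad
u\,\p_u y=\Bigl(\V-\frac{\U}{u}\Bigr)y,
\end{equation}
where $t\in H$ and $u$ lies on the universal cover of $\CC^\times$. They form a vector
space $\Sol$ of dimension $\mu$. By \eqref{eq:qde}, the expression
\[
\langle y,y'\rangle:=\eta\bigl(y(t,e^{\pi\ii}u),\,y'(t,u)\bigr)
\]
is independent of $(t,u)$, so it is a bilinear form on $\Sol$. An ordered basis is
{\it semi-orthonormal} if its Gram matrix is upper triangular with ones on the diagonal.

\subsection{Stokes bases and the Stokes matrix}
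Let $\B\subset H$ be the locus where $\U$ has a multiple eigenvalue. Off $\B$, the
eigenvalues $w_1,\dots,w_\mu$ of $\U$ are local coordinates, the {\it canonical
coordinates}, and there are $\eta$-orthonormal eigenvectors $\Psi_1,\dots,\Psi_\mu$,
unique up to sign. For $t\in H\setminus\B$ and $\phi\in\RR$, set
\[
Z(t,\phi):=\{z_1,\dots,z_\mu\},\qquad z_k:=\ii\,e^{-\ii\phi}\,w_k(t).
\]
We call ${\rm Im}\,z$ the {\it height} of $z$. The pair $(t,\phi)$, or the line
$e^{\ii\phi}\RR$, is {\it admissible} if the $z_k$ have distinct heights. We then number
them by increasing height. This is the notion of admissibility and the ordering
of \cite{it}.

\begin{prop}[{\cite[Lecture 4]{d:2}, \cite[Section 2.5]{ggi}}]\label{prop:basis}
Let $(t,\phi)$ be admissible and fix the signs of the $\Psi_k$. There is a unique basis
$(y_1,\dots,y_\mu)$ of $\Sol$ such that, for some $\varepsilon>0$,
\[
e^{-w_k/u}\,y_k(t,u)\longrightarrow\Psi_k\quad\text{as } u\to0,\quad
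\phi-\varepsilon<\arg u<\phi+\pi+\varepsilon .
\]
Up to signs, this basis is locally constant on the set of admissible pairs.
\end{prop}

We call it the {\it Stokes basis} at $(t,\phi)$. Let $(y_k)$ and $(y'_k)$ be the Stokes
bases at $(t,\phi)$ and $(t,\phi-\pi)$, both labelled by the same $(w_k,\Psi_k)$. They are
the left and right solutions of \cite{it}, and the {\it Stokes matrix} $S$ is defined by
$y_l=\sum_k y'_kS_{kl}$.

\begin{prop}\label{prop:gram}
The Stokes basis is semi-orthonormal, and $S_{kl}=\langle y_k,y_l\rangle$.
\end{prop}
\begin{proof}
The constant $\langle y_k,y'_l\rangle$ equals $e^{(w_l-w_k)/u}(\delta_{kl}+o(1))$ on a
sector of opening greater than $\pi$. Hence it is $\delta_{kl}$, and
$\langle y_k,y_l\rangle=S_{kl}$. Along $\arg u=\phi$ we have
$S_{kl}\,e^{(w_k-w_l)/u}\to\delta_{kl}$, so $S_{kk}=1$ and $S_{kl}=0$ for $k>l$.
\end{proof}

\subsection{Mutations}
By a {\it configuration} we mean a subset of $\CC$ with $\mu$ elements. Given a
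configuration with distinct heights, attach the vectors of a semi-orthonormal basis to
its points, from bottom to top. When the points move, transport the basis by the
following rule.
\begin{itemize}
\item[(M)] Suppose that two points exchange heights, the left one carrying $y$ and the
right one carrying $y'$. Only $y$ changes. It becomes $y-\langle y,y'\rangle y'$ if the
right point was the higher one before the exchange, and $y-\langle y',y\rangle y'$
otherwise.
\end{itemize}
These are the usual right and left {\it mutations}, which define an action of the braid
group on semi-orthonormal bases \cite{b,ggi}. Thus transport along a path of
configurations depends only on the homotopy class of the path with fixed end points. It
clearly commutes with isometries of $\Sol$ and is compatible with changes of signs.

\begin{prop}\label{prop:transport}
Let $\gamma$ be a path in $(H\setminus\B)\times\RR$ between admissible pairs. Up to
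signs, transport along $Z\circ\gamma$ takes the first Stokes basis to the second.
\end{prop}
\begin{proof}
Since the $w_k$ are local coordinates, we may perturb $\gamma$ so that heights are
exchanged one pair at a time. Let an exchange occur at $(t,\phi)$. The Stokes bases on
its two sides are the bases $(y_k^\pm)$ at $(t,\phi\pm\delta)$ for all small $\delta>0$.
Label both by the same $(w_k,\Psi_k)$ and write $y_l^+=\sum_ky_k^-c_{kl}$. Then
$c_{kl}\,e^{(w_k-w_l)/u}\to\delta_{kl}$ on every ray with $\phi<\arg u<\phi+\pi$. Hence
$c_{kk}=1$, and for $k\ne l$ we have $c_{kl}=0$ unless $z_k-z_l\in\RR_{>0}$. So only the
vector of the left point changes, by a multiple of the vector of the right point.
Semi-orthonormality forces this multiple to be the one in (M).
\end{proof}

\section{Quantum Cohomology of $\PP^1_A$}

We discard the $a_i$ that equal one, so that $a_1,\dots,a_r\ge2$ with $0\le r\le3$.
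Put $n_0:=2$ and $n_i:=a_i-1$ for $i\ge1$. Then
\[
\mu=\sum_{i=0}^rn_i,\qquad \chi_A=2-\sum_{i=1}^r\frac{n_i}{a_i},
\]
where $\mu$ is the dimension of the orbifold cohomology. The Picard group $L_A$ of
$\PP^1_A$ is generated by the class $\vec c$ of an ordinary point and the classes
$\vec x_i$ of the orbifold points, with the relations $a_i\vec x_i=\vec c$.

\subsection{The genus zero potential}
The orbifold cohomology of $\PP^1_A$ is
\[
H=\CC1\oplus H_1\oplus\dots\oplus H_r\oplus\CC P,\qquad
H_i=\bigoplus_{j=1}^{n_i}\CC\Delta_{i,j},
\]
where $P=c_1(\O(\vec c))$ and $\Delta_{i,j}$ is the twisted sector of age $j/a_i$ at the
$i$-th point. The non-zero pairings are $\eta(1,P)=1$ and
$\eta(\Delta_{i,j},\Delta_{i,a_i-j})=1/a_i$. Write $t=t_01+{\bf t}+sP$ with
${\bf t}=\sum t_{i,j}\Delta_{i,j}$, and put $q:=e^s$ and $\deg t_{i,j}:=1-j/a_i$. The
Euler field is
\[
E=t_01+\sum_{i,j}(\deg t_{i,j})\,t_{i,j}\Delta_{i,j}+\chi_AP.
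\]
The genus zero potential $\F$ defines an associative product by
$\eta(\alpha\circ\beta,\gamma)=\p_\alpha\p_\beta\p_\gamma\F$ \cite{agv,cr}. We need the
following elementary properties of $\F$ (cf.\ \cite{ist:1}).

\begin{prop}\label{prop:gw}
We have
\begin{equation}\label{eq:F}
\F=\frac12t_0^2s+\frac12t_0\,\eta({\bf t},{\bf t})+\sum_{d\ge0}F_d({\bf t})\,q^d,
\end{equation}
where $F_d$ is a weighted homogeneous polynomial of degree $2-d\chi_A$. Moreover$:$
\begin{enumerate}
\item Each monomial of $F_0$ involves only one index $i$. At ${\bf t}=0$, $q=0$, the
product of $\Delta_{i,1}$ and $\Delta_{i,j}$ is $\Delta_{i,j+1}$ for $j<n_i$.
\item If $\prod t_{i,j}^{m_{i,j}}$ occurs in $F_d$, then
$\sum_jj\,m_{i,j}\equiv d \pmod{a_i}$ for every $i$.
\item The coefficient of $t_{1,1}\cdots t_{r,1}$ in $F_1$ is one.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion expresses the unit, divisor and dimension axioms. A map of degree
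zero meets at most one orbifold point, and the product at ${\bf t}=0$, $q=0$ is the
orbifold cup product. This gives (1). The pull-back of $\O(\vec x_i)$ by a twisted stable
map of degree $d$ has degree $d/a_i$. On a twisted curve, the degree of a line bundle is
congruent modulo $\ZZ$ to the sum of its ages at the markings, by Riemann--Roch
\cite{agv}. This gives (2). In (3) the markings have distinct images, so stability
excludes contracted components. The only map is therefore the identity of $\PP^1_A$,
which is rigid, unobstructed and without automorphisms.
\end{proof}

As $\chi_A>0$, the sum in \eqref{eq:F} is finite. Thus $H$ is a Frobenius manifold as in
Section~\ref{sec:prelim}. It is the universal cover of $M_{\PP^1_A}=H/2\pi\ii\,\ZZ P$.

\subsection{Canonical coordinates near the large radius limit}

\begin{prop}\label{prop:eigen}
Let $t=\sum_{i=1}^r\tau_i\Delta_{i,1}+sP$ with all $\tau_i\ne0$, and put
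$Q:=q\,\tau_1\cdots\tau_r$. As $q\to0$, two eigenvalues of $\U$ are $\pm2\sqrt Q+O(q)$.
The others tend to the roots of the polynomials
\[
w^{n_i}-C_i\,\tau_i^{a_i},\qquad C_i:=-\frac1{a_i}\Bigl(\frac{n_i}{a_i}\Bigr)^{n_i},
\qquad i=1,\dots,r.
\]
Both statements hold locally uniformly in $(\tau_1,\dots,\tau_r)\in(\CC^\times)^r$.
\end{prop}
\begin{proof}
Consider a monomial of $F_1$. By Proposition~\ref{prop:gw}~(2), its factor in the
variables $t_{i,1},\dots,t_{i,n_i}$ has degree congruent to $-1/a_i$ modulo $\ZZ$, hence
at least $n_i/a_i$. The total degree is $2-\chi_A=\sum_{i\ge1} n_i/a_i$, so equality
holds for every $i$. The factor is therefore either $t_{i,1}$ or at least quadratic in
the $t_{i,j}$ with $j\ge2$. Consequently $F_1$ and $t_{1,1}\cdots t_{r,1}$ agree to first
order at $t$. Since $\eta(P\circ P,\alpha)=\p_\alpha(qF_1)+O(q^2)$, we get
\begin{equation}\label{eq:PP}
P\circ P=Q\,\xi+O(q^2),\qquad
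\xi:=1+\sum_{i=1}^r\frac{a_i}{\tau_i}\Delta_{i,n_i}.
\end{equation}

Denote the product at $q=0$ by a dot, and let $H':=H_1\oplus\dots\oplus H_r\oplus\CC P$,
the orthogonal complement of $P$. By \eqref{eq:F} we have $P\cdot H'=0$. For
$\alpha,\beta\in H'$, associativity therefore gives
$\eta(\alpha\circ P\circ P,\beta)=\eta(\alpha\circ P,\beta\circ P)=O(q^2)$. By
\eqref{eq:PP}, the vector $\alpha\cdot\xi$ is orthogonal to $H'$, so it is a multiple of
$P$. Pairing it with $1$, we find
\begin{equation}\label{eq:xi}
\alpha\cdot\xi=\eta(\alpha,\xi)\,P,\qquad\alpha\in H'.
\end{equation}

By Proposition~\ref{prop:gw}~(1), $H_i\cdot H_k=0$ for $i\neq k$. For $j<n_i$, the third
derivative of $F_0$ in $t_{i,1},t_{i,j},t_{i,l}$ has degree $(1+j+l)/a_i-1$. This is less
than $\deg t_{i,1}$, so the value of the derivative at $t$ is its value at the origin.
Together with \eqref{eq:xi} for $\alpha=\Delta_{i,1}$, this gives
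\[
\Delta_{i,1}\cdot\Delta_{i,j}=\Delta_{i,j+1}\quad(j<n_i),\qquad
\Delta_{i,1}\cdot\Delta_{i,n_i}=\frac{P-\tau_i\Delta_{i,1}}{a_i}.
\]
Now $E=\chi_AP+\sum_{i\ge1}(n_i/a_i)\tau_i\Delta_{i,1}$ lies in $H'$, and
$\eta(E,\xi)=2$. Hence at $q=0$ the operator $\U$ sends $\xi$ to $2P$, kills $P$, and
preserves $H_i\oplus\CC P$. On $(H_i\oplus\CC P)/\CC P$ it induces a cyclic matrix $U_i$
with characteristic polynomial $w^{n_i}-C_i\tau_i^{a_i}$. This accounts for all
eigenvalues but two, which tend to zero.

The sum and the product of these two are holomorphic at $q=0$, so the sum is $O(q)$. To
find the product, compute $\det\U$ in the basis $\xi,P,\Delta_{i,j}$. The column $\U(P)$
is $O(q)$, and its $\xi$-coordinate is
\[
\eta(E\circ P,P)=\eta(E,P\circ P)=2Q+O(q^2).
\]
Modulo $q^2$ we may put $q=0$ in all other columns, which gives
$\det\U=-4Q\prod_i\det U_i+O(q^2)$. The product of the two small eigenvalues is thus
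$-4Q+O(q^2)$, and they equal $\pm2\sqrt Q+O(q)$.
\end{proof}

\subsection{Action of the Picard group}
Put $g_0:={\rm id}_H$ and $\beta_0:=-2\pi\ii$. For $i\ge1$ put $\beta_i:=2\pi\ii/a_i$,
and let $g_i$ be the linear map that multiplies each $\Delta_{i,j}$ by $e^{-j\beta_i}$
and fixes the other basis vectors. The maps
\[
G_i(t):=g_it+\beta_iP,\qquad i=0,\dots,r,
\]
preserve $\eta$ and $E$. By Proposition~\ref{prop:gw}~(2), they preserve $\F$ up to a
quadratic term. They are therefore automorphisms of the Frobenius manifold $H$, and
\[
(T_iy)(G_i(t),u):=g_i\,y(t,u)
\]
defines commuting isometries $T_0,\dots,T_r$ of $\Sol$, the Galois action of \cite{i}.
By uniqueness in Proposition~\ref{prop:basis}, $T_i$ takes the Stokes basis at $(t,\phi)$
to the Stokes basis at $(G_i(t),\phi)$, up to signs.

\begin{prop}\label{prop:rel}
The following relations hold$:$
\begin{equation}\label{eq:rel}
\begin{gathered}
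T_i^{a_i}=T_0^{-1}\quad(1\le i\le r),\qquad (T_0-1)^2=0,\\
(T_i-1)(T_k-1)=0\quad(0\le i<k\le r).
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
The first relation follows from $G_i^{a_i}=G_0^{-1}$. On the line $t=sP$, $u=1$, a flat
section satisfies $q\p_qy=(N+O(q))y$, where $N(1)=P$ and $N(H')=0$. Since $N$ is
nilpotent, this equation has a fundamental solution $(1+O(q))e^{sN}$. Hence
\[
y\longmapsto\lim e^{-sN}y(sP,1)\qquad
({\rm Re}\,s\to-\infty,\ {\rm Im}\,s\text{ bounded})
\]
is an isomorphism $\Sol\cong H$. It turns $T_i$ into $g_ie^{-\beta_iN}=g_i-\beta_iN$.
Put $H_0:=0$. Then $g_i-1-\beta_iN$ has image in $H_i\oplus\CC P$, and it kills $P$ and
every $H_k$ with $k\ne i$. The other relations follow.
\end{proof}

We let $L_A$ act on $\Sol$ so that $\vec c$ acts as $T_0$ and $-\vec x_i$ acts as $T_i$.
The operator corresponding to $\vec l\in L_A$ is denoted by $T^{\vec l}$.

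\section{Derived Category of $\PP^1_A$}

\subsection{An exceptional collection}
We use the following facts from Geigle--Lenzing \cite{gl}. The category
${\rm coh}(\PP^1_A)$ is hereditary and has Serre duality with dualizing sheaf
$\O((r-2)\vec c-\sum\vec x_i)$. The $\mu$ line bundles
\begin{equation}\label{eq:gl}
\O,\qquad\O(j\vec x_i)\quad(1\le i\le r,\ 1\le j\le n_i),\qquad\O(\vec c)
\end{equation}
form a full exceptional collection. For $i\ge1$, the distinct simple sheaves supported
at the $i$-th orbifold point are
\[
\E_{i,k}:=\O(-k\vec x_i)/\O(-(k+1)\vec x_i),\qquad k\in\ZZ/a_i\ZZ.
\]
They are unchanged by twisting with $\vec c$ or with $\vec x_j$ for $j\ne i$, and only
$\E_{i,0}$ has a non-zero global section. We also put $\E_{0,0}:=\O$ and
$\E_{0,1}:=\O(\vec c)$. The next statement is well known.

\begin{prop}\label{prop:coll}
The sheaves $\E_{i,k}$ with $0\le i\le r$ and $0\le k<n_i$, in lexicographic order, form
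a full exceptional collection.
\end{prop}
\begin{proof}
The pair $(\O,\O(\vec c))$ is exceptional. Let $i\ge1$. The simple torsion sheaf
$\E_{i,k}$ has only scalar endomorphisms and no non-zero map to an earlier member. If
$\G$ is $\E_{i,k}$ or an earlier member, then
$\Ext^1(\E_{i,k},\G)^*\cong\Hom(\G,\E_{i,k+1})=0$, because $0<k+1<a_i$. So the collection
is exceptional. Starting from $\O(\vec c)$, the isomorphisms
$\E_{i,k}\cong\O((a_i-k)\vec x_i)/\O((a_i-k-1)\vec x_i)$ show successively that it
generates all the bundles \eqref{eq:gl}.
\end{proof}

\subsection{The Grothendieck group}
The group $L_A$ acts on $K_0(\PP^1_A)$ by twists, and this action preserves $\chi$.

\begin{prop}\label{prop:K}
For every $v\in\Sol$ there is an $L_A$-equivariant homomorphism
$\Theta:K_0(\PP^1_A)\to\Sol$ with $\Theta[\O]=v$.
\end{prop}
\begin{proof}
Denote the twists by $\vec c$ and $-\vec x_i$ on $K_0(\PP^1_A)$ also by $T_0$ and $T_i$.
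They satisfy \eqref{eq:rel}. Indeed, up to sign, $T_i-1$ sends the class of a line bundle
to that of a simple sheaf at the $i$-th orbifold point, or at an ordinary point if $i=0$.
This class is fixed by $T_0$ and by all $T_k$ with $k\neq i$.

Write $\vec l=m\vec c+\sum l_i\vec x_i$ with $0\le l_i<a_i$. By \eqref{eq:rel}, the
identity
\[
T^{\vec l}-1=m\,(T^{\vec c}-1)+\sum_{i=1}^r\,(T^{l_i\vec x_i}-1)
\]
holds both on $K_0(\PP^1_A)$ and on $\Sol$. Define $\Theta$ on the basis \eqref{eq:gl} by
$\Theta[\O(\vec l)]=T^{\vec l}v$. The identity shows that this formula then holds for all
$\vec l\in L_A$, so $\Theta$ is equivariant.
\end{proof}

\section{Loops of canonical coordinates}

We now express the operators $T_i$ by mutations.

\begin{prop}\label{prop:loops}
The set $H\setminus\B$ is non-empty. Some Stokes basis can be mutated into a
semi-orthonormal basis ${\bf b}=(b_{i,k})$, indexed lexicographically by $0\le i\le r$
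and $0\le k<n_i$, such that
\begin{align}
T_i\,b_{i,k}&=\pm\, b_{i,k+1}&&(i\ge0,\ k+1<n_i),\label{eq:a}\\
T_i\,b_{0,0}&=\pm\bigl(b_{0,0}-\langle b_{0,0},b_{i,0}\rangle\, b_{i,0}\bigr)
&&(i\ge1),\label{eq:b}\\
T_0\,b_{i,0}&=\pm\, b_{i,0}&&(i\ge1).\label{eq:c}
\end{align}
\end{prop}
\begin{proof}
{\it Step 1: nested configurations.}
Let $\C$ be the space of configurations $Z_0\cup\dots\cup Z_r\subset\CC^\times$ in which
$Z_i$ consists of $n_i$ points with distinct arguments, all of smaller modulus than the
points of $Z_{i+1}$. Radial motion deformation retracts $\C$ onto the subspace where each
$Z_i$ lies on the circle $|z|=i+1$. The space of $n$-element subsets of a circle is the
quotient of the convex set $\{\theta_1<\dots<\theta_n<\theta_1+2\pi\}$ by the free action
of $\ZZ$ generated by
$(\theta_1,\dots,\theta_n)\mapsto(\theta_2,\dots,\theta_n,\theta_1+2\pi)$. Hence $\C$ is
path-connected, and the winding numbers of the products $\Pi_i:=\prod_{z\in Z_i}z$ give
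an isomorphism $\pi_1(\C)\cong\ZZ^{r+1}$. We say that a loop has {\it type $i$} if
$\Pi_i$ has winding number $-1$ and the other $\Pi_k$ have winding number zero.

{\it Step 2: $T_i$ is transport along a loop of type $i$.}
Take $t$ as in Proposition~\ref{prop:eigen}, with the radii $|C_i\tau_i^{a_i}|^{1/n_i}$
strictly increasing in $i$ and with $|q|$ sufficiently small. By that proposition, the
eigenvalues of $\U$ form a configuration in $\C$, whatever the arguments of $q$ and the
$\tau_i$ are. In particular $t\notin\B$. Up to non-zero constant factors and arbitrarily
small relative errors, $\Pi_0$ equals $Q$ and $\Pi_i$ equals $\tau_i^{a_i}$ for $i\ge1$.
Choose $\phi$ admissible at $t$, and let ${\bf y}$ be the Stokes basis at $(t,\phi)$.

Join $t$ to $G_i(t)$ by replacing $s$ with $s+\theta\beta_i$ and, if $i\ge1$, also
$\tau_i$ with $e^{-\theta\beta_i}\tau_i$, where $0\le\theta\le1$. For $i=0$, the $\tau_k$
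are constant and $Q$ turns once clockwise. For $i\ge1$, $Q$ is constant and
$\tau_i^{a_i}$ turns once clockwise. So $Z(\,\cdot\,,\phi)$ maps this path to a loop of
type $i$. The Stokes basis at $(G_i(t),\phi)$ is $T_i{\bf y}$ up to signs. By
Proposition~\ref{prop:transport}, transport along the loop takes ${\bf y}$ to
$T_i{\bf y}$ up to signs.

Now consider the configuration $Z^*\in\C$ with points
\[
z_{i,k}:=(i+1)\,e^{\ii\,\theta_{i,k}},\qquad 0\le i\le r,\quad 0\le k<n_i,
\]
where the angles $\theta_{i,k}\in(0,\pi/2)$ increase lexicographically. The heights then
increase lexicographically too. Let ${\bf b}$ be the transport of ${\bf y}$ along a path
in $\C$ from $Z(t,\phi)$ to $Z^*$; this path need not come from a path in $H$. Transport
commutes with the isometry $T_i$, and all loops of type $i$ at $Z^*$ are homotopic.
Therefore any such loop takes ${\bf b}$ to $T_i{\bf b}$ up to signs.

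{\it Step 3: an explicit loop of type $i$.}
Let $z_{i,0}$ travel clockwise around its circle, through the lower half-plane, until it
reaches the original position of $z_{i,n_i-1}$. While it is in the lower half-plane,
slide each $z_{i,k+1}$ down to the position of $z_{i,k}$, keeping these points in order.
All other points stay fixed.

On its first descent, the travelling point passes each point of
$Z_0\cup\dots\cup Z_{i-1}$ once, on the right. By (M), it keeps its vector $b_{i,0}$,
while the vector $y$ of each point passed becomes $y-\langle y,b_{i,0}\rangle b_{i,0}$.
In every later exchange of heights the travelling point is on the left: either it is in
the left half-plane, or the other point lies in the first quadrant on a larger circle.
From then on, only its own vector changes.

At the end of the loop, the position $(i,k)$ thus carries $b_{i,k+1}$ for $k+1<n_i$. If
$i\ge1$, the position $(0,0)$ carries $b_{0,0}-\langle b_{0,0},b_{i,0}\rangle b_{i,0}$.
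The vectors on the larger circles are unchanged. These three facts give \eqref{eq:a},
\eqref{eq:b} and, for the loop of type $0$, \eqref{eq:c}.
\end{proof}

\section{Main Theorem}

Let ${\bf b}$ be as in Proposition~\ref{prop:loops}. Put $v:=b_{0,0}$, and let $\Theta$
be the homomorphism of Proposition~\ref{prop:K}.

\begin{prop}\label{prop:iso}
We have $\langle\Theta\alpha,\Theta\beta\rangle=\chi(\alpha,\beta)$ for all
$\alpha,\beta\in K_0(\PP^1_A)$, and $\Theta[\E_{i,k}]=\pm\, b_{i,k}$ for $0\le i\le r$
and $0\le k<n_i$.
\end{prop}
\begin{proof}
By \eqref{eq:a}, $T_0v=\pm b_{0,1}$, so $(T_0-1)v\ne0$. Let $i\ge1$. Since $T_0$ is
unipotent, the sign in \eqref{eq:c} is $+$. Apply $T_0-1$ to \eqref{eq:b}. As
$(T_0-1)T_i=T_0-1$ by \eqref{eq:rel}, the sign in \eqref{eq:b} is $+$ as well. Hence
\[
\Theta[\E_{i,0}]=(1-T_i)\,v=\langle v,b_{i,0}\rangle\, b_{i,0}.
\]
This vector is non-zero, since otherwise $T_0^{-1}v=T_i^{a_i}v=v$. We have
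$[\E_{i,k}]=T_i^k[\E_{i,0}]$ for all $i\ge0$, so \eqref{eq:a} yields
\[
\Theta[\E_{i,k}]=\kappa_{i,k}\,b_{i,k},\qquad
\kappa_{i,k}\in\CC^\times,\quad\kappa_{0,0}=1.
\]

Now $v$ is the first vector of a semi-orthonormal basis, and $\O$ is the first member of
an exceptional collection. The additive functions $\langle\Theta\alpha,v\rangle$ and
$\chi(\alpha,[\O])$ of $\alpha$ therefore both equal $1$ on $[\E_{0,0}]$ and $0$ on the
other members of the basis $([\E_{i,k}])$. This proves
$\langle\Theta\alpha,\Theta\beta\rangle=\chi(\alpha,\beta)$ for $\beta=[\O]$ and all
$\alpha$. Both sides are invariant under $L_A$, and line bundles span $K_0(\PP^1_A)$, so
the equality holds for all $\beta$. Finally,
$\kappa_{i,k}^2=\chi(\E_{i,k},\E_{i,k})=1$.
\end{proof}

We can now prove Theorem~\ref{thm:intro} in the following precise form.

\begin{thm}
Suppose that $\chi_A>0$. For every admissible pair $(t,\phi)$ with $t\in H\setminus\B$,
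and every choice of signs of the $\Psi_k$, there is a full exceptional collection
$(\G_1,\dots,\G_\mu)$ in $D^b{\rm coh}(\PP^1_A)$ such that the Stokes matrix is given by
\[
S_{kl}=\chi(\G_k,\G_l),\qquad k,l=1,\dots,\mu.
\]
It is obtained from the collection of Proposition~\ref{prop:coll} by mutations and shifts.
\end{thm}
\begin{proof}
The set $\B$ is a proper analytic subset of $H$, so $(H\setminus\B)\times\RR$ is
path-connected. By Propositions~\ref{prop:transport}, \ref{prop:loops} and
\ref{prop:iso}, the Stokes basis $(y_k)$ at $(t,\phi)$ is obtained from
$(\Theta[\E_{i,k}])$ by mutations and changes of signs.

Each of these operations lifts to full exceptional collections. A change of sign lifts to
a shift. An adjacent pair $(\G,\G')$ in a full exceptional collection may be replaced by
its right or left mutation \cite{b}, whose classes are, up to signs,
\[
\bigl([\G'],\,[\G]-\chi(\G,\G')[\G']\bigr)\quad\text{or}\quad
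\bigl([\G']-\chi(\G,\G')[\G],\,[\G]\bigr).
\]
Since $\Theta$ preserves the bilinear forms, it turns these formulas into (M). Hence
$y_k=\Theta[\G_k]$ for a full exceptional collection $(\G_1,\dots,\G_\mu)$, and
Proposition~\ref{prop:gram} gives $S_{kl}=\langle y_k,y_l\rangle=\chi(\G_k,\G_l)$.
\end{proof}

\begin{rem}
The hypothesis $\chi_A>0$ was used only for the convergence of \eqref{eq:F}. If
$\chi_A\le0$ and the series converges for $|t_{i,j}|<\delta$, $|q|<\delta$, then the same
proof applies on this convex, $G_i$-invariant subset of $H$.
\end{rem}

\end{document}
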